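# A short proof of the 8π theorem for the Patlak–Keller–Segel–Navier–Stokes system, with bounds uniform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong and He proved that solutions of the planar Patlak–Keller–Segel–Navier–Stokes system with mass below $8\pi$ are global, with $H^s$ norms $O(e^{\delta t})$ for every $\delta>0$. We give a short proof. Its main step applies the first and second derivative tests to $\int(n-k)_+\,dx$ at a single point $(k,t)$. It needs no free energy, rearrangement or iteration. The same step gives $\|n(t)\|_\infty\le C/(1+t)$. A further short argument shows that the $H^s$ norms are bounded uniformly in time, as Gong and He conjectured.

## 1. Introduction

We consider, on $\mathbb R^2$,

$$
\begin{cases}
\partial_t n+u\cdot\nabla n+\nabla\cdot(n\nabla c)=\Delta n,\qquad -\Delta c=n,\\
\partial_t u+u\cdot\nabla u+\nabla p=\Delta u+n\nabla c,\qquad \nabla\cdot u=0.
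\end{cases}\tag{1}
$$

Here $\nabla c=K*n$ with $K(x)=-x/(2\pi|x|^2)$. Throughout, the initial cell density $n_0$ is nonnegative, $M=\int n_0$ is its mass, and $u_0$ is divergence free.

### Known results

**Theorem A** (Gong–He [GH, Theorem 1]). *Let $s\ge3$, $n_0,u_0\in H^s$, $(1+|x|^2)n_0\in L^1$ and $M<8\pi$. Then the solution of (1) is global, and for every $\delta>0$,*

$$\|n(t)\|_{H^s}+\|u(t)\|_{H^s}\le C(n_0,u_0,\delta)\,e^{\delta t}\qquad(t\ge0).$$

Their proof combines a modified free energy with the logarithmic Hardy–Littlewood–Sobolev inequality. It then passes from $L\log L$ to $L^2$, to $L^4$, and by Moser iteration to $L^\infty$, and ends with an induction on $s$. They obtain uniform bounds on the torus and for radial solutions, and conjecture uniform bounds in general [GH, Remark 2]. Lai, Wei and Zhou [LWZ] extended global existence to $M\le 8\pi$, also using the free energy.

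The simplest previous approach we know is that of Wang, Wei and Zhang [WWZ]. It builds on the symmetrization method of Díaz, Nagai and Rakotoson [DN, DNR]. If $n^*$ is the decreasing rearrangement of $n$, they show that $m(a,t)=\int_0^a n^*$ satisfies

$$m_t\le4\pi a\,m_{aa}+m\,m_a$$

almost everywhere, whatever the velocity. They then prove a comparison principle for this degenerate inequality and deduce $\|n(t)\|_\infty\le \frac{8\pi}{8\pi-M}\|n_0\|_\infty$. They also treat $M=8\pi$ and rougher data. Their theorems do not state decay or $H^s$ bounds. Without the fluid, symmetrization is known to give decay as well [N, CD].

### Results

**Theorem 1.** *Let $s\ge2$ be real, $n_0\in L^1\cap H^s$, $u_0\in H^s$ and $M<8\pi$. Then (1) has a unique global solution $(n,u)\in C([0,\infty);(L^1\cap H^s)\times H^s)$. There is a constant $C$, depending only on $s$ and the data, such that for all $t\geq0$:*

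**(a)** $\ \|n(t)\|_\infty\le C/(1+t)\ $ *and* $\ \|n(t)\|_{H^s}+\|u(t)\|_{H^s}\le C\log^{2s+1}(2+t)$;

**(b)** *in fact* $\ \|n(t)\|_{H^s}+\|u(t)\|_{H^s}\le C$, *and* $\ \|n(t)\|_2^2+\|\operatorname{curl}u(t)\|_2^2\le C/(1+t)$.

Part (a) already contains Theorem A. Its complete proof, including local existence, is in Sections 2 and 3. Two things are new.

1. **A simpler proof of the density bound.** The geometric input is the isoperimetric inequality, as in [DN, DNR, WWZ], and the observation that the velocity drops out is in [WWZ]. Our function $\int(n-k)_+$ is the Legendre transform of their $m$. We derive no differential inequality for it, and examine only one maximum point. This removes the rearrangement, the formula for its time derivative, the regularity theory for $m$, the coarea computations on level curves, and the separate comparison theorem.

2. **Uniform bounds and decay.** Part (b) proves the conjecture of [GH] and removes radial symmetry from their decay result [GH, Theorem 7]. To our knowledge both statements are new.

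Section 5 shows that the same proof covers the torus theorem of [GH] and global existence at $M=8\pi$.

### Tools

Besides basic facts on Sobolev spaces and the heat equation, we use two classical inequalities. The first is the isoperimetric inequality in Sobolev form [FF]:

$$4\pi\int_{\mathbb R^2} g^2\le\Big(\int_{\mathbb R^2}|\nabla g|\Big)^2,\qquad g\in W^{1,1}(\mathbb R^2).\tag{S}$$

The second is the product estimate [T, Lemma A.8]:

$$\|gh\|_{H^s}\le C_s\big(\|g\|_{H^s}\|h\|_\infty+\|g\|_\infty\|h\|_{H^s}\big),\qquad s\ge0.\tag{P}$$

## 2. The density bound

The density is carried by the drift $b=u+\nabla c$, and $\nabla\cdot b=-n$. No bound on the size of $b$ is needed.

**Proposition 2.** *Let $0\le n\in C([0,T];L^1\cap H^2)\cap C^1([0,T];L^2)$ have constant mass $M$ and solve*

$$\partial_tn+\nabla\cdot(bn)=\Delta n,$$

*where at each time $b\in H^1_{\rm loc}$ and $\nabla\cdot b\ge-n$. Let $M<B\le8\pi$ and $\theta=1-M/B$, and let $N>0$ satisfy $n(0)\le N$. Then*

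$$\|n(t)\|_\infty\le A(t):=\frac1\theta\cdot\frac{N}{1+(8\pi/B-1)Nt}.$$

*Proof.* For $k\ge0$ and $0\le t\le T$, put

$$\varphi(k,t)=\int(n(t)-k)_+\,dx,\qquad \psi(k,t)=B(1-z)_+^2,\qquad z=\sqrt{k/A(t)}.$$

(For $B=8\pi$, $\psi$ is the function $\varphi$ of the steady state $A(1+A|x|^2/8)^{-2}$.) It suffices to show $\varphi\le\psi$, since then $\varphi(A(t),t)=0$.

At $k=0$ we have $\varphi=M<B=\psi$. At $t=0$, the bound $(n-k)_+\le n\,(1-k/N)_+$ gives

$$\varphi\le B(1-\theta)(1-z^2/\theta)_+\le\psi,$$

because $(1-z)^2-(1-\theta)(1-z^2/\theta)=(z-\theta)^2/\theta$.

Suppose that $\varphi>\psi$ somewhere. Let $\lambda$ be the supremum of $n$ on $[0,T]\times\mathbb R^2$. The function $\varphi$ is continuous and vanishes for $k\ge\lambda$. So $e^{-\lambda t}(\varphi-\psi)$ attains a positive maximum at a point $(k,t)$ with $t>0$ and $0<k<\lambda$. Fix this point and set

$$d=\varphi(k,t)-\psi(k,t)>0,\qquad E=\{x:n(t,x)>k\}.$$

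The set $E$ has positive measure. It is bounded, since $H^2$ functions tend to zero at infinity.

**Step 1: the first derivative test.** For all $(k',t')$ we have $\int_E(n(t')-k')\le\varphi(k',t')$, with equality at $(k,t)$. Hence

$$e^{-\lambda t'}\Big(\int_E(n(t')-k')\,dx-\psi(k',t')\Big)$$

is also maximal at $(k,t)$. This function is $C^1$ for $k'>0$, so

$$|E|=-\psi_k,\qquad \int_E\partial_tn\ \ge\ \psi_t+\lambda d.\tag{2}$$

Since $|E|>0$, we have $z<1$. Thus $\psi$ is smooth near $(k,t)$, and

$$\psi_k=-\frac{Bz(1-z)}{k},\qquad\psi_{kk}=\frac{Bz}{2k^2},\qquad \psi_t=Bz(1-z)\frac{A'}{A}=\frac\theta z\,(B-8\pi)\,k(1-z).$$

The mass in $E$ is therefore

$$\int_En=\varphi+k|E|=B(1-z)+d.\tag{3}$$

This is at most $M=B(1-\theta)$, so $z\ge\theta$. As $B\le8\pi$, it follows that

$$\psi_t\ge(B-8\pi)\,k(1-z).\tag{4}$$

**Step 2: the second derivative test.** For $0<h<k/2$, define an approximate step function $G_h$ by $G_h(0)=0$ and

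$$G_h'(r)=\frac{(h-|r-k|)_+}{h^2}=\frac{(r-k-h)_+-2(r-k)_++(r-k+h)_+}{h^2}.$$

It rises from $0$ to $1$ on $[k-h,k+h]$. The second difference of $\varphi-\psi$ at a maximum is nonpositive. So, as $h\to0$,

$$\int G_h'(n)=\frac{\varphi(k+h,t)-2\varphi(k,t)+\varphi(k-h,t)}{h^2}\le\psi_{kk}+o(1).$$

In particular $\{n(t)=k\}$ is a null set, because $G_h'(k)=1/h$.

The function $g=G_h(n(t))$ is in $H^1$ and has compact support. As in Talenti's truncation argument [Ta], we apply (S) and Cauchy–Schwarz, and then integrate by parts:

$$4\pi\int g^2\le\Big(\int G_h'(n)|\nabla n|\Big)^2\le\int G_h'(n)\int G_h'(n)|\nabla n|^2\le\big(\psi_{kk}+o(1)\big)\Big(-\int g\,\Delta n\Big).$$

As $h\to0$ we have $g\to\mathbf 1_E$ almost everywhere, with $0\le g\le\mathbf 1_{\{n>k/2\}}$. By dominated convergence,

$$-\int_E\Delta n\ \ge\ \frac{4\pi|E|}{\psi_{kk}}=8\pi k(1-z).\tag{5}$$

**Step 3: the equation.** The field $b\,(n-k)_+$ is in $W^{1,1}$ and has compact support, so its divergence has integral zero. That is,

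$$\int_E\nabla\cdot(bn)=k\int_E\nabla\cdot b\ \ge\ -k\int_En.$$

Integrate the equation over $E$ and use (5), (3) and (4):

$$\int_E\partial_tn\le\int_E\Delta n+k\int_En\le(B-8\pi)\,k(1-z)+kd\le\psi_t+kd.$$

Since $k<\lambda$ and $d>0$, this contradicts (2). ∎

The choice $B=8\pi$ gives the bound of [WWZ]. Any $B\in(M,8\pi)$ gives decay like $1/t$.

## 3. Proof of Theorem 1(a)

Write $U=(n,u)$, $b=u+\nabla c$, $f=n\nabla c$ and $\omega=\operatorname{curl}u$. With $\mathbb P$ the Leray projection, (1) reads

$$\partial_tn-\Delta n=-\nabla\cdot(bn),\qquad \partial_tu-\Delta u=\mathbb P\big(f-\nabla\cdot(u\otimes u)\big).\tag{6}$$

Constants $C$ may depend on $s$ and the data, but never on time.

**Step 1: the local solution.** Using a smooth cutoff, write $K=K_1+K_2$, where $K_1\in L^1$ and $K_2$ is bounded together with all its derivatives. Convolution with $K_1$ is bounded on $H^s$ and on $L^\infty$. The function $K_2*n$ and each of its derivatives are bounded by a multiple of $\|n\|_1$. Hence $K*$ maps $L^1\cap L^\infty$ to $L^\infty$, and (P) gives

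$$\|g\,(K*n)\|_{H^s}\le C_s\big(\|g\|_{H^s}\|n\|_{L^1\cap L^\infty}+\|g\|_\infty\|n\|_{H^s}\big).\tag{7}$$

Let $X$ be the space of pairs $(n,u)\in(L^1\cap H^s)\times H^s$ with $\nabla\cdot u=0$. By (P) and (7), the terms $bn\in L^1\cap H^s$ and $f,\,u\otimes u\in H^s$ are given by bounded bilinear maps on $X$. The operator $\nabla e^{t\Delta}$ has norm $O(t^{-1/2})$ on $L^1$ and on $H^s$. So the Duhamel form of (6) is a contraction on a ball of $C([0,\tau];X)$, with $\tau>0$ depending only on a bound for $\|U_0\|_X$.

This gives a unique maximal solution $U\in C([0,T^*);X)$. If $T^*<\infty$, then $\|U(t)\|_X$ is unbounded.

The right sides of (6) are continuous in time with values in $H^{s-1}$. Hence, for $T<T^*$,

$$U\in L^2(0,T;H^{s+1})\cap C^1([0,T];H^{s-2}),$$

which justifies the energy estimates below. Integrating Duhamel's formula gives $\int n(t)=M$. Testing with the negative part $n_-$ gives $\frac d{dt}\|n_-\|_2^2\le\|b\|_\infty^2\|n_-\|_2^2$, so $n\ge0$.

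**Step 2: the density and the $H^1$ norm of the velocity.** Proposition 2 with $B=(M+8\pi)/2$ gives

$$\|n(t)\|_\infty\le C/(1+t),\qquad 0\le t<T^*.$$

Splitting $K*n$ at distance $R$ gives $\|\nabla c\|_\infty\le R\|n\|_\infty+M/(2\pi R)$. Optimizing in $R$ and using $\|n\|_2^2\le M\|n\|_\infty$, we get

$$\|f(t)\|_2\le CM\|n(t)\|_\infty\le C/(1+t).\tag{8}$$

The usual energy and vorticity estimates are

$$\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\int f\cdot u,\qquad \frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\le\|f\|_2^2.\tag{9}$$

With (8), they give

$$\|u(t)\|_2\le\|u_0\|_2+\int_0^t\|f\|_2\le C\log(2+t),\qquad\|\nabla u(t)\|_2=\|\omega(t)\|_2\le C.\tag{10}$$

**Step 3: the $H^s$ norm.** Since $\|n\|_{L^1\cap L^\infty}\le C$, (P) and (7) bound the $H^s$ norms of $bn$, $f$ and $u\otimes u$ by $C(1+\|u\|_\infty)\|U\|_{H^s}$. Pair (6) with $U$ in $H^s$ and use Young's inequality:

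$$\frac d{dt}\|U\|_{H^s}^2+\|U\|_{H^{s+1}}^2\le C\big(1+\|u\|_\infty^2\big)\|U\|_{H^s}^2.\tag{11}$$

Fix $T<T^*$ and put

$$L=1+\sup_{[0,T]}\big(\|n\|_2+\|u\|_{H^1}\big),\qquad r(t)=\|U(t)\|_{H^s}/L.$$

Since $1+\frac{s-1}{2s}>1$, Sobolev embedding and interpolation between $H^1$ and $H^s$ give

$$\|u\|_\infty\le C\|u\|_{H^{1+(s-1)/(2s)}}\le CL\,r^{1/(2s)}.$$

Interpolation between $L^2$ and $H^{s+1}$ gives $\|U\|_{H^{s+1}}\ge r^{1/s}\|U\|_{H^s}$. So, wherever $r\ge1$, (11) yields

$$(r^2)'\le\big(CL^2-r^{1/s}\big)\,r^{2+1/s}.$$

Therefore $r\le\max\{r(0),1,(CL^2)^s\}$ on $[0,T]$, and

$$\sup_{[0,T]}\|U\|_{H^s}\le CL^{2s+1}.\tag{12}$$

By (10), $L\le C\log(2+T)$. Thus $\|U\|_X$ is bounded on bounded time intervals, so $T^*=\infty$, and (12) gives the bound in (a). This proves Theorem 1(a), and with it Theorem A. ∎

## 4. Proof of Theorem 1(b)

By (10) and (12), the uniform $H^s$ bound follows once $\|u(t)\|_2$ is bounded. We use Schonbek's Fourier splitting [Sc], at a single time.

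Let $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$. Since $K$ is odd, the standard symmetrization of the Keller–Segel nonlinearity gives

$$|\hat f(\xi)|=\frac12\Big|\iint\big(e^{-ix\cdot\xi}-e^{-iy\cdot\xi}\big)K(x-y)\,n(x)n(y)\,dx\,dy\Big|\le\frac{M^2}{4\pi}|\xi|.\tag{13}$$

Fix $T$, and let $Y=\max_{[0,T]}\|u\|_2^2$ be attained at time $t$. We may assume $t>0$ and $Y\ge1$, since otherwise $Y\le1+\|u_0\|_2^2$.

*High frequencies.* At time $t$ we have $\frac d{dt}\|u\|_2^2\ge0$. So (9) gives

$$\|\nabla u\|_2^2\le\int f\cdot u\le C\big\||\xi|^{-1}\hat f\big\|_2\,\|\nabla u\|_2.$$

Use (13) for $|\xi|\le t^{-1/2}$, and (8) for $|\xi|>t^{-1/2}$:

$$\|\nabla u(t)\|_2^2\le C\int\frac{|\hat f|^2}{|\xi|^2}\,d\xi\le\frac Ct+Ct\|f(t)\|_2^2\le\frac Ct.$$

*Low frequencies.* On $[0,t]$ we have $\|u\otimes u\|_1\le Y$. Duhamel's formula, (13) and $Y\geq1$ give

$$|\hat u(t,\xi)|\le|\hat u_0(\xi)|+Ct|\xi|\,Y.$$

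By Plancherel's theorem, for every $\rho>0$,

$$Y\le C\int_{|\xi|\le\rho}|\hat u(t,\xi)|^2d\xi+\frac{\|\nabla u(t)\|_2^2}{\rho^2}\le C+C(t\rho^2)^2Y^2+\frac C{t\rho^2}.$$

Choose $\rho$ so that $t\rho^2=Y^{-2/3}$. Then $Y\le C+CY^{2/3}$, so $Y$ is bounded independently of $T$. This proves the uniform $H^s$ bound.

For the decay, first note that $\|n\|_2^2\le M\|n\|_\infty\le C/(1+t)$. Next, $w=\|\omega\|_2^2$ satisfies $w\le\|u\|_2\|\nabla\omega\|_2\le C\|\nabla\omega\|_2$. So (8) and (9) give

$$w'+w^2/C\le C(1+t)^{-2}.$$

For large $\Lambda\ge w(0)$, the function $\Lambda/(1+t)$ is a supersolution. Hence $w\le\Lambda/(1+t)$. ∎

## 5. Two variants

The following known results come from the same argument. They are not needed for Theorem 1.

### The torus

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, the equation for $c$ is $-\Delta c=n-M$.

**Theorem 3** ([GH, Theorem 2] for $s\geq3$). *If $s\ge2$, $n_0,u_0\in H^s(\mathbb T^2)$ and $M<8\pi$, then the solution is global and bounded in $H^s$ uniformly in time.*

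*Proof.* Now $\nabla c=K*n$ with an odd kernel $K\in L^1(\mathbb T^2)$. So Step 1 of Section 3 applies with $K_2=0$. Also $\nabla\cdot b=M-n\ge-n$.

Apply (S) to $\chi_jg$, where $(\chi_j)$ is a fixed partition of unity supported in small discs. Summing over $j$ gives

$$\sqrt{4\pi}\,\|g\|_2\le\|\nabla g\|_1+C\|g\|_1\le\|\nabla g\|_1+C|\{g\ne0\}|^{1/2}\|g\|_2.$$

Fix $B\in(M,8\pi)$. There is then an $\varepsilon>0$ such that (S) holds with $B/2$ in place of $4\pi$ whenever $|\{g\ne0\}|\le\varepsilon$.

Repeat the proof of Proposition 2 with the constant $A=N/\theta$, where $N\ge\|n_0\|_\infty$ is so large that $2M/(\theta N)\le\varepsilon$. At the maximum point we still have $z\ge\theta$, so $k\ge\theta N$. The function $g$ in Step 2 of that proof therefore satisfies $|\{g\ne0\}|\le2M/k\le\varepsilon$. Hence (5) holds with $B$ in place of $8\pi$, and Step 3 gives $\int_E\partial_tn\le kd$. Since $\psi_t=0$, this contradicts (2). Thus $n\le A$, and so $\|f\|_2\le C$.

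The vorticity estimate in (9) and Poincaré's inequality now bound $\|\omega\|_2$. Since $K$ is odd, $\int f=0$, and the mean of $u$ is conserved. So $\|u\|_{H^1}\le C$, and (12) finishes the proof. ∎

### Critical mass

On $\mathbb R^2$, let the data be as in Theorem 1 but with $M=8\pi$. Put $N=\|n_0\|_\infty$, and repeat the proof of Proposition 2 with

$$A(t)=2Ne^{2Nt},\qquad B(t)=8\pi+\beta(t),\qquad\beta(t)=8\pi e^{-2Nt}.$$

The comparison at $t=0$ is the case $\theta=1/2$, and only (4) needs a new check. By (3), $\beta\le Bz$. Since $\beta A=16\pi N\le 2NB$ and $k=Az^2$,

$$\psi_t=2N(1-z)\big(Bz-\beta(1-z)\big)\ge2NBz^2(1-z)\ge\beta k(1-z).$$

This is (4), so $\|n(t)\|_\infty\le2Ne^{2Nt}$. The estimates of Section 3, with constants depending on a finite time horizon, then show that the solution is global. This recovers, for $H^s$ data, the global existence proved in [LWZ, WWZ]. At this mass [WWZ] obtain a better density bound, linear in $t$.
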